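\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\RR{{\mathbb R}}
\def\Sp{{\mathbb S}}
\def\eps{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On multivariate perpetuities with light tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{perpetuity; random matrices; large deviations; dependence structure; stochastic gradient descent.}
\subjclass[2020]{Primary 60H25; Secondary 60F10, 60J05}

\begin{document}
\begin{abstract}
We prove large deviation principles for the vector perpetuity
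$$R=\sum_{k=1}^\infty M_1\cdots M_{k-1}Q_k,$$
where the matrices $M_k$ are contractions and the vectors $Q_k$ have light tails. Such a perpetuity becomes large either because the norms of the $M_k$ are unusually close to $1$, or because their directions line up. In the first regime we assume joint regular variation on the logarithmic scale, and we allow dependent coefficients and non-commuting, singular or reducible matrices. We identify the rate function, which need not be convex. In the second regime we treat rank-one updates, including constant step stochastic gradient descent for least squares and logistic regression with bounded data. There $-\log\P(|R|>r)\sim r^2\log r/\Gamma$, where $\Gamma$ is the critical value of a Hamiltonian on the sphere, and the rate function is rotation invariant even if the data are not.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a random $d\times d$ matrix, let $Q$ be a random vector in $\RR^d$, and let $(M_k,Q_k)_{k\geq1}$ be independent copies of $(M,Q)$. The \emph{perpetuity} with \emph{generator} $(M,Q)$ is
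\begin{align}\label{perp}
R=\sum_{k=1}^\infty M_1\cdots M_{k-1}Q_k.
\end{align}
Its law solves $R\stackrel{d}{=}MR+Q$ and is stationary for the recursion $X_n=M_nX_{n-1}+Q_n$.

If products of the matrices can expand, then $R$ typically has a power tail. This part of the theory has been multivariate since Kesten \cite{Kes73}; see \cite{GLP16,BDM16}. If $\|M\|\leq1$ and $Q$ has light tails, then $R$ has light tails too. To our knowledge, the sharp results published in this case are all one-dimensional.

They begin with Goldie and Gr\"ubel \cite{GG96}, who obtained $-\log\P(R>x)\sim x\log x/\operatorname{ess\,sup}Q$ for independent $M$ and $Q$, with $Q$ bounded and $M$ comparable to a uniform variable near $1$. Further laws were treated in \cite{HW09,Hit10,Kol17}; see also the recent paper \cite{II26}. Ko\l odziejek \cite{Kol18} allowed $Q$ to be unbounded. For independent and for comonotonic generators with regularly varying logarithmic tails he proved that
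\begin{align}\label{scalar}
-\log\P(R>x)\sim c_\gamma h_1(x),\qquad h_1(x)=\inf_{t\geq1}\Big\{-t\log\P\Big(\frac1{1-M}>t,\ Q>\frac xt\Big)\Big\}.
\end{align}
Here $\gamma$ is the index of $h_1$ and
$$c_\gamma=\Big(\frac{\gamma}{\gamma-1}\Big)^{\gamma-1},\qquad c_1=1.$$
For other dependence structures he gave bounds. Le Bihan and Ko\l odziejek \cite{LK25}, using the local dependence measure of \cite{BKT22}, settled the dependent scalar case when the tail of $R$ is governed by that of $Q$.

These arguments rely on the order of the real line. For matrices there is no order, norms do not multiply, and two favourable sequences of coefficients may cancel when they are concatenated. We address two questions.
\begin{enumerate}
\item What replaces \eqref{scalar} for matrices and for dependent coefficients? Does a limit exist at all?
\item What happens when $\|M\|=1$ a.s., so that the recursion contracts only because the directions of the matrices vary?
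\end{enumerate}

The second question has no scalar counterpart, and it arises in the following basic example.

\begin{example}\label{exLMS}
Let $d\geq2$ and let $a$ be uniform on a convex body with $0$ in its interior and with maximal norm $a_+$. Let $\zeta$ be independent of $a$ and uniform on $[-1,1]$, and let $0<\eta<2/a_+^2$. The error of stochastic gradient descent (SGD) for least squares, with step size $\eta$ and noise $\zeta$, is the recursion generated by
$$M=\mathrm{Id}-\eta aa^\top,\qquad Q=\eta\zeta a.$$
We will show that
$$-\log\P(|R|>r)\sim\frac{2-\eta a_+^2}{\eta}\,r^2\log r.$$
If $M$ and $Q$ keep their laws but are made independent, then $-\log\P(|R|>r)=O(r\log r)$; see Remark \ref{remInd}.
\end{example}

For Gaussian data this recursion has power tails \cite{GSZ21,DM24}, and so do some of its diffusion models \cite{SP24}. Sub-Gaussian upper bounds for SGD, under assumptions on the gradient noise, are given in \cite{MG23}. Relaxed projections onto finitely many affine subspaces have bounded orbits \cite{Mes96}. None of these results gives the order of the tail in Example \ref{exLMS}.

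The plan of the paper is the following.
\begin{description}
\item[Section \ref{secPre}: Preliminaries] We fix terminology and state the one result on Hamilton--Jacobi equations that we use.
\item[Section \ref{secH}: Damped generators and function $h$] We answer the first question in Theorem \ref{main}. The number $h_1(x)$ is the least cost of a run of identical steps with total damping $1$ and undiscounted sum $x$. We define $h(y)$, $y\in\RR^d$, in the same way, but with arbitrary long runs of steps. Then $R$ satisfies a full large deviation principle with rate function $c_\gamma h$. No irreducibility, invertibility or positivity is assumed. The main tool is Lemma \ref{resc}, which transfers a run of steps from one scale to every other.
\item[Sections \ref{secLow} and \ref{secUp}: Lower and upper bounds] These contain the proof of Theorem \ref{main}.
\item[Section \ref{secSGD}: Rank-one generators] We answer the second question for rank-one updates in Theorem \ref{sgd}. The theorem also covers nonlinear recursions, such as SGD for logistic regression.
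\item[Section \ref{secAux}: Proofs of auxiliary results] The postponed proofs are collected there.
\end{description}

\section{Preliminaries}\label{secPre}
\subsection{Regular variation and large deviations}
We write $\mathcal R_\rho$ for the class of functions that vary regularly at infinity with index $\rho$; see \cite{BGT89}. Random vectors $X_t$ satisfy the \emph{large deviation principle} (LDP) with speed $v(t)$ and lower semi-continuous rate function $I$ if
$$\liminf_{t\to\infty}\frac{\log\P(X_t\in O)}{v(t)}\geq-\inf_OI,\qquad\limsup_{t\to\infty}\frac{\log\P(X_t\in F)}{v(t)}\leq-\inf_FI$$
for all open $O$ and closed $F$. The LDP is \emph{weak} if the second bound is required only for compact $F$. The function $I$ is \emph{good} if the sets $\{I\leq s\}$ are compact. See \cite{DZ98}.

If $I$ is homogeneous of positive degree, then it has the same infimum on $\{\ip zy>1\}$ as on $\{\ip zy\geq1\}$, and likewise on $\{|y|>1\}$ and $\{|y|\geq1\}$. So the LDP determines the logarithmic tails of linear functionals and of norms.

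The letter $C$ denotes finite constants whose value may change.

\subsection{Weak KAM theorem}
Let $\Sp$ be the Euclidean unit sphere in $\RR^d$, $d\geq2$. Gradients of functions on $\Sp$ are tangential. The next result goes back to Lions, Papanicolaou and Varadhan \cite{LPV87}. For compact connected manifolds see \cite[Sections 1 and 3]{DFIZ16}.

\begin{thm}\label{wkam}
Let $H(u,p)$ be continuous on the tangent bundle of $\Sp$, convex in $p$, and such that $H(u,p)\to\infty$ as $|p|\to\infty$, uniformly in $u$. Then there are a constant $c(H)$ and a Lipschitz function $\chi$ on $\Sp$ such that
\begin{itemize}
\item[(i)] $H(u,\nabla\chi(u))\leq c(H)$ for almost every $u$;
\item[(ii)] $H(v,\nabla\varphi(v))\geq c(H)$ whenever $\varphi\in C^1$ and $\chi-\varphi$ has a minimum at $v$.
\end{itemize}
\end{thm}

\section{Damped generators and function $h$}\label{secH}
\subsection{Assumptions}
Fix any norm $|\cdot|$ on $\RR^d$, with operator norm $\|\cdot\|$, and write
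$$M=\Theta A,\qquad 0\leq\Theta<1,\qquad\|A\|\leq1.$$
This is always possible when $\|M\|<1$ a.s. We let $A=A(\xi)$, where the \emph{label} $\xi$ has full support in a compact metric space $\Xi$ and $A(\cdot)$ is a Lipschitz map into the contractions. Typical choices are $\xi=A$ and $\xi=(A,Q)$. Let $\P_\omega$, $\omega\in\Xi$, be a version of the conditional law of $(\Theta,Q)$ given $\xi=\omega$.

Let $a\in\mathcal R_\sigma$ and $b\in\mathcal R_\rho$, where $b(t)\to\infty$ and either $0\leq\sigma<\rho$ or $\sigma=\rho=0$. Put
$$\gamma=\frac{1+\rho}{1+\sigma},\qquad Y=(T,Z)=\Big(-t\log\Theta,\ \frac Q{a(t)}\Big).$$
The dependence of $Y$ on $t$ is suppressed. Give $E=[0,\infty)\times\RR^d$ the metric of the norm $\max\{|\tau|,|q|\}$. For $U\subset E$ let $U^\eps$ be the closed $\eps$-neighbourhood of $U$, and write $J(\omega,U)$ for the infimum of $J(\omega,\cdot)$ over $U$.

\begin{itemize}
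\item[(H1)] There is a lower semi-continuous $J\colon\Xi\times E\to[0,\infty]$ with the following property. For every compact $U\subset E$ and $\eps>0$ there is $\vartheta>0$ such that, for all large $t$ and all $\omega,\omega'$ with $\dist(\omega,\omega')\leq\vartheta$,
\begin{align*}
\log\P_{\omega'}(Y\in U^\eps)&\geq-b(t)\big(J(\omega,U)+\eps\big)\qquad\text{if }J(\omega,U)\leq1/\eps,\\
\log\P_{\omega}(Y\in U)&\leq-b(t)\big(\min\{J(\omega,U^\eps),1/\eps\}-\eps\big).
\end{align*}
\item[(H2)] There are $c\in(0,1)$ and $\alpha_0>1$ such that, for all large $t$, all $\omega$ and all $s\geq1/c$,
$$e^{-b(t)/c}\leq\P_\omega(T\leq1)\leq e^{-c\,b(t)},\qquad\P_\omega(|Z|>s)\leq e^{-c\,s^{\alpha_0}b(t)}.$$
\item[(H3)] Either every $A(\omega)$ is an isometry, or $\inf_{\omega}\log\P(\dist(\xi,\omega)\leq t^{-2})=o(b(t))$.
\end{itemize}

Condition (H1) is joint regular variation of the logarithmic tails, and $J$ records the dependence structure, as the local dependence measure does in \cite{BKT22,LK25}. If $\Xi$ is finite, or if $\xi$ is independent of $(\Theta,Q)$, then (H1) says just that $Y$ satisfies a weak LDP given $\xi$. Condition (H3) holds if $\Xi$ is finite. It also holds if $\rho>0$ and balls of radius $\eps$ in $\Xi$ have mass at least a fixed power of $\eps$ for small $\eps$. By (H2), $\E|Q|<\infty$, so \eqref{perp} converges a.s.

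\begin{lemma}\label{lemJ}
Assume {\rm(H1)} and {\rm(H2)}. For all $(\omega,\tau,q)$ and $\lambda>0$, with $J=J(\omega,\tau,q)$,
\begin{align}\label{homJ}
J(\omega,\tau/\lambda,\lambda^\sigma q)=\lambda^\rho J,\qquad\tau+J\geq c,\qquad|q|\leq C(\tau+J).
\end{align}
For every $\omega$ there is a pair $(\tau,q)$ with $\tau\leq1$ and $J(\omega,\tau,q)\leq1/c$.
\end{lemma}

\subsection{Main result}
A \emph{letter} is a triple $(\omega,\tau,q)$ with $J(\omega,\tau,q)<\infty$. For each $\omega$ we fix one letter as in the last part of Lemma \ref{lemJ}, and call it the \emph{default} letter. A \emph{word} is a finite sequence $w=(\omega_k,\tau_k,q_k)_{k\leq n}$ of letters, and $|w|=n$. It is an \emph{$L$-word} if $\tau+J\leq L$ for each of its letters. Its undiscounted sum, its damping and its cost are
$$V(w)=\sum_{k\leq n}A(\omega_1)\cdots A(\omega_{k-1})q_k,\qquad D(w)=\sum_{k\leq n}\tau_k,\qquad S(w)=\sum_{k\leq n}J(\omega_k,\tau_k,q_k).$$
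We write $\Phi(w)=(V(w),D(w),S(w))$, and $w_{\leq k}$ for the first $k$ letters of $w$.

Consider all limits of sequences $\Phi(w_j)/t_j$, where $t_j\to\infty$ and the $w_j$ are $L$-words for some $L$ not depending on $j$. Let $\mathcal C$ be the closure of the set of these limits, and define
\begin{align}\label{defh}
h(y)=\inf\{S\colon(y,D,S)\in\mathcal C,\ D\leq1\}.
\end{align}

\begin{thm}\label{main}
Assume {\rm(H1)--(H3)}. As $t\to\infty$, the vectors $R/(t\,a(t))$ satisfy the LDP with speed $t\,b(t)$ and good rate function
$$I=c_\gamma h.$$
The function $I$ is homogeneous of degree $\gamma$ and vanishes only at $0$.
\end{thm}

When the damping is independent of the other coefficients, $h$ takes a simple form. In the next statement $f(t)=t\,b(t)$, and $|\cdot|_2$ is the Euclidean norm.

\begin{cor}\label{corInd}
Let $\Theta$ be independent of $(A,Q)$ and let $b(t)=-\log\P(\Theta\geq e^{-1/t})\in\mathcal R_{r-1}$, $r\geq1$. If $r=1$, assume that $e^{-b}$ varies regularly with a negative index, as it does for beta laws.
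\begin{itemize}
\item[(i)] Let $Q$ be bounded, with any dependence on $A$, and assume {\rm(H3)} for $\xi=(A,Q)$. The sets
$$K_n=\Big\{\frac1n\sum_{k\leq n}A_1\cdots A_{k-1}q_k\colon(A_k,q_k)\in\Xi\Big\}$$
converge in the Hausdorff metric to a compact set $K$. The vectors $R/t$ satisfy the LDP with speed $f(t)$ and rate function
$$I(y)=c_r\inf\{\ell^r\colon\ell\geq0,\ y\in\ell K\}.$$
In particular, if $N(z)=\max_{y\in K}\ip zy>0$, then $-\log\P(\ip zR>x)\sim c_rf(x/N(z))$.
\item[(ii)] Let $Q$ be independent of $A$, and assume {\rm(H3)} for $\xi=A$. Suppose that $Q/s$ satisfies the LDP with speed $k(s)\in\mathcal R_\alpha$, $\alpha>1$, and rate function $|q|_2^\alpha$. Choose $a$ with $k(a(t))\sim b(t)$, and put $\alpha'=\alpha/(\alpha-1)$ and
$$N(z)^{\alpha'}=\limsup_{n\to\infty}\frac1n\max_{A_i\in\Xi}\sum_{j<n}|(A_1\cdots A_j)^\top z|_2^{\alpha'}.$$
If $N(z)>0$, then, with $\gamma=\alpha r/(\alpha+r-1)$,
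$$-\log\P\big(\ip zR>t\,a(t)\big)\sim c_\gamma f(t)\inf_{\ell>0}\big\{\ell^r+\ell^{1-\alpha}N(z)^{-\alpha}\big\}.$$
\end{itemize}
\end{cor}

For $d=1$ and $A=1$ these are the formulas of \cite[Theorems 3.1 and 3.2]{Kol18}.

\begin{example}
In (i) take $d=2$ and $Q=(1,1)^\top$. Let $A$ take three values: the two coordinate projections, and one half of the rotation by $\pi/2$. These matrices have no common invariant line. Once a projection has occurred, all further terms of the sum lie on one coordinate axis, while the earlier terms have a bounded sum. So $K$ lies in the union of the axes, and it contains both basis vectors. The rate function is therefore not convex, and it is not the Legendre transform of any limit of logarithmic moment generating functions.
\end{example}

\begin{remark}
Theorem \ref{main} concerns generators for which the damping can be described by one scalar. Condition (H1) may fail if different directions are damped by independent small quantities. The regime of \cite{LK25}, in which a bounded number of large steps produces the tail, is not considered here. The second alternative in (H3) makes it cheap to prescribe directions. Section \ref{secSGD} treats a case in which the directions carry the whole cost.
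\end{remark}

\subsection{Limit paths}
For a word $w$ and $t>0$, let $\Phi_{w,t}$ be the piecewise linear function that equals $\Phi(w_{\leq k})/t$ at $k/t$, $0\leq k\leq|w|$, and is constant afterwards. A function $\Phi=(V,D,S)$ on $[0,\ell]$ is a \emph{limit path} if there are $L$, $t_j\to\infty$ and $L$-words $w_j$ such that $|w_j|/t_j\to\ell$ and $\Phi_{w_j,t_j}\to\Phi$ uniformly.

By \eqref{homJ}, the paths of $L$-words are uniformly Lipschitz, and $|w|\leq(D(w)+S(w))/c$. So, by the Arzel\`a--Ascoli theorem, $\mathcal C$ is the closure of the set of endpoints $\Phi(\ell)$ of limit paths.

A limit path is defined along one sequence of scales. The next lemma shows that it exists at every scale, and that its parts may be run at arbitrary speeds.

\begin{lemma}\label{resc}
Let $(V,D,S)$ be a limit path on $[0,\ell]$, let $p,\lambda\colon[0,\ell]\to(0,\infty)$ be continuous, and put $\psi(s)=\int_0^sp$. Define $\tilde\Phi$ on $[0,\psi(\ell)]$ by
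$$\tilde\Phi(\psi(s))=\Big(\int_0^sp\lambda^\sigma\dd V,\ \int_0^sp\lambda^{-1}\dd D,\ \int_0^sp\lambda^\rho\dd S\Big).$$
Then there are $L$ and $L$-words $w_t$ such that $|w_t|/t\to\psi(\ell)$ and $\Phi_{w_t,t}\to\tilde\Phi$ uniformly, as $t\to\infty$ through all real values.
\end{lemma}

The proof samples blocks from a much longer word, in the manner of Maurey's empirical method \cite{Pis81}, and replaces the skipped parts by words of bounded length. The latter use of total boundedness is known from the theory of limit values in nonexpansive control \cite{QR11}.

The lemma lets us remove the discount by a change of variables. This is where the constant $c_\gamma$ comes from.

\begin{lemma}\label{lemI}
The function $I=c_\gamma h$ is good, is homogeneous of degree $\gamma$, and vanishes only at $0$. Moreover:
\begin{itemize}
\item[(a)] if $(V,D,S)$ is a limit path on $[0,\ell]$ and $\phi$ is measurable with $0\leq\phi\leq e^{-D}$, then $I\big(\int_0^\ell\phi\,\dd V\big)\leq S(\ell)$;
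\item[(b)] if $I(y)<s$ and $\delta>0$, then some limit path satisfies $S(\ell)<s$ and $\big|\int_0^\ell e^{-D}\dd V-y\big|<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma \ref{resc} with constant $p$ and $\lambda$ shows that $\mathcal C$ is invariant under the maps
$$(y,D,S)\mapsto(p\lambda^\sigma y,\ p\lambda^{-1}D,\ p\lambda^\rho S).$$
Taking $p=\lambda$ gives the homogeneity of $h$. Taking $p=\lambda^{-\sigma}$ gives
\begin{align}\label{theta}
\inf\{S\colon(y,D,S)\in\mathcal C,\ D\leq\theta\}=\theta^{1-\gamma}h(y),\qquad\theta>0.
\end{align}
The set $\mathcal C$ is closed, it contains $0$, and $|y|\leq C(D+S)$ on it by \eqref{homJ}. Hence $h$ is good and $h(0)=0$. The zero set of $h$ is a bounded cone, so it is $\{0\}$.

Suppose that $\gamma>1$ and put $\beta=\gamma/(\gamma-1)=(1+\rho)/(\rho-\sigma)$. By \eqref{theta}, $I(y)$ is the infimum there for $\theta=1/\beta$.

In (a), by approximation in $L^1$ and lower semi-continuity of $I$, we may assume that $\phi$ is continuous and positive. Apply Lemma \ref{resc} with $\lambda=\phi^{-1/(\rho-\sigma)}$ and $p=\lambda^{-\rho}$. The new path ends at
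$$\Big(\int\phi\,\dd V,\ \int\phi^\beta\dd D,\ S(\ell)\Big),\qquad\text{and}\qquad\int\phi^\beta\dd D\leq\int e^{-\beta D}\dd D\leq\frac1\beta.$$
This proves (a).

For (b), use \eqref{theta} with $\theta$ slightly below $1/\beta$. We get a limit path with $|V(\ell)-y|<\delta$, $D(\ell)<1/\beta$ and $S(\ell)<s$. Put $\phi=(1-\beta D)^{1/\beta}$ and apply Lemma \ref{resc} with $\lambda=\phi^{1/(\rho-\sigma)}$ and $p=\lambda^{-\rho}$. The cost is unchanged, $\dd\tilde V=\phi^{-1}\dd V$ and $\dd\tilde D=\dd D/(1-\beta D)$. Thus $e^{-\tilde D}=\phi$ and $\int e^{-\tilde D}\dd\tilde V=V(\ell)$.

If $\gamma=1$, then $\sigma=\rho=0$. For (a) take $p=\phi$ and $\lambda=1$. For (b) use \eqref{theta} with $\theta$ close to $0$.
\end{proof}

\section{Lower bound}\label{secLow}
Put $x=t\,a(t)$, and let $(\xi_k,T_k,Z_k)$ be the value of $(\xi,T,Z)$ at step $k$. With $A_k=A(\xi_k)$,
\begin{align}\label{Rx}
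\frac Rx=\frac1t\sum_{k\geq1}\phi_kA_1\cdots A_{k-1}Z_k,\qquad\phi_k=\exp\Big(-\frac1t\sum_{i<k}T_i\Big).
\end{align}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $I(y)<s$ and $\delta>0$. It suffices to show that
\begin{align}\label{lowgoal}
\liminf_{t\to\infty}\frac{\log\P(|R/x-y|<3\delta)}{t\,b(t)}\geq-s.
\end{align}
Take a limit path as in Lemma \ref{lemI}(b). By Lemma \ref{resc} with $p=\lambda=1$, it is the limit of the paths of $L$-words $w_t=(\omega_k,\tau_k,q_k)_k$, defined for all large $t$. We may assume that $L\geq1+1/c$. For large $t$ we have $|w_t|\leq Ct$, $S(w_t)<st$ and
\begin{align}\label{target}
\Big|\frac1t\sum_{k\leq|w_t|}e^{-(\tau_1+\dots+\tau_{k-1})/t}A(\omega_1)\cdots A(\omega_{k-1})q_k-y\Big|<\delta.
\end{align}
The constants below do not depend on $\eps\in(0,1/L)$.

The pairs $(\tau,q)$ of letters with $\tau+J\leq L$ lie in a compact set. Cover it by finitely many compact sets of diameter at most $\eps$, and apply (H1) to each of them. We get $\vartheta>0$ such that, for large $t$, every such letter and $\dist(\omega,\omega')\leq\vartheta$,
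\begin{align}\label{copy}
\P_{\omega'}\big(|Y-(\tau,q)|\leq2\eps\big)\geq\exp\big(-b(t)(J(\omega,\tau,q)+\eps)\big).
\end{align}
Say that step $k$ \emph{copies} the letter $(\omega,\tau,q)$ with precision $\vartheta'$ if $\dist(\xi_k,\omega)\leq\vartheta'$ and $|(T_k,Z_k)-(\tau,q)|\leq2\eps$.

Assume first the second alternative in (H3). Require the first $|w_t|$ steps to copy $w_t$ with precision $t^{-2}$. By \eqref{copy} and (H3), for large $t$ this has probability at least
\begin{align}\label{lowprob}
\exp\big(-t\,b(t)(s+C\eps)\big).
\end{align}
On this event the matrix products in \eqref{Rx} differ from those in \eqref{target} by $O(1/t)$, because all factors are contractions. The weights and the vectors differ by at most $C\eps$. So the corresponding partial sum of \eqref{Rx} is within $2\delta$ of $y$, if $\eps$ is small.

Assume next that the $A(\omega)$ are isometries. The closure of the semigroup that they generate is then a compact group. Choose finitely many words of default letters whose matrix products are $\eps$-dense in this group, and let $m_0\geq1$ bound their lengths. Cut $w_t$ into blocks of length $m=\lceil m_0/\eps\rceil$; the last block may be shorter. Before each block insert one of the chosen words. Select it from the past, so that it brings the actual matrix product within $\eps$ of the product of the preceding letters of $w_t$.

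Require all these letters to be copied with the fixed precision $\min\{\vartheta,\eps/(m+m_0)\}$. Balls of this radius in $\Xi$ have mass bounded below, and there are at most $C\eps t$ inserted letters. So \eqref{copy} and successive conditioning again give \eqref{lowprob}. During every block, the actual product stays within $C\eps$ of the product in \eqref{target}. Hence the partial sum is again within $2\delta$ of $y$.

In both cases the number of steps used is a bounded stopping time. The rest of the series \eqref{perp} has norm at most $|R'|$, where $R'$ is a copy of $R$ independent of these steps. Since $\P(|R'|<\delta x)\to1$, we obtain \eqref{lowgoal} on letting $\eps\to0$.
\end{proof}

\section{Upper bound}\label{secUp}
\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Fix $s,\delta>0$. Call a family of events \emph{negligible} if their probabilities are at most $\exp(-(s+o(1))\,t\,b(t))$. Since $I$ is good, it suffices to show that the event
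\begin{align}\label{upgoal}
\dist\big(R/x,\{I\leq s+\delta\}\big)>\delta
\end{align}
is negligible. We write $b=b(t)$.

\emph{Step 1: truncation.} Let $j\geq1$ be an integer. By (H2), for large $t$ the probability that at least half of the $T_k$ with $k\leq jt$ are at most $1$ does not exceed $2^{jt}e^{-cb\lfloor jt\rfloor/2}\leq e^{-cjtb/4}$. Outside this event, $\phi_k\leq e^{-j/3}$ for $k>jt$.

Also by (H2), $\E\exp(cb|Z|^{\alpha_0}/2)\leq e^{Cb}$. So there is a constant $K$ with
$$\P\Big(\sum_{k\leq(j+1)t}|Z_k|^{\alpha_0}>Kjt\Big)\leq e^{-jtb}.$$
Choose an integer $\ell$ so large that the union of these events over $j\geq\ell$ is negligible and $\sum_{j\geq\ell}e^{-j/3}(Kj+2)\leq\delta/4$. We work outside this union. Then the terms of \eqref{Rx} with $k>\ell t$ contribute at most $\delta/4$. By H\"older's inequality,
\begin{align}\label{holder}
\frac1t\sum_{k\in B}|Z_k|\leq(K\ell)^{1/\alpha_0}\Big(\frac{\#B}t\Big)^{1-1/\alpha_0}\qquad\text{for }B\subset[1,\ell t].
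\end{align}
Hence there is a constant $\Delta$ such that the terms with $k\leq\ell t$ and $\phi_k<e^{-\Delta}$ contribute at most $\delta/4$. Let $n$ be the last index $k\leq\ell t$ with $\phi_k\geq e^{-\Delta}$.

\emph{Step 2: replacing steps by letters.} Let $L$ be large and $\eps=1/L$. The constants in this step do not depend on $L$. Partition $\{\tau\leq L,\ |q|\leq L\}$ into finitely many Borel cells of diameter at most $\eps$. Define
$$J_k=\begin{cases}\min\{J(\xi_k,U^\eps),L\}&\text{if }(T_k,Z_k)\text{ lies in the cell }U,\\ L&\text{if }|Z_k|>L,\\ 0&\text{if }|Z_k|\leq L\text{ and }T_k>L.\end{cases}$$
By (H1), applied to the closures of the cells, each cell contributes at most $e^{\eps b}$ to $\E e^{bJ_k}$. By (H2), each of the other two cases contributes at most $1$. So $\E e^{bJ_k}\leq e^{2\eps b}$ for large $t$, and outside a negligible event
\begin{align}\label{price}
\sum_{k\leq\ell t}J_k\leq(s+2\eps\ell)t.
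\end{align}

Call $k\leq n$ \emph{regular} if $T_k\leq L$ and $J_k<L$. Since $\sum_{k<n}T_k\leq\Delta t$ and \eqref{price} holds, at most $C\eps t$ indices $k\leq n$ are not regular. For regular $k$, choose a letter $(\xi_k,\tau_k,q_k)$ of cost $J_k$ with $(\tau_k,q_k)$ within $2\eps$ of $(T_k,Z_k)$. For the other $k$, take the default letter with label $\xi_k$.

This gives a $(2L+1)$-word $w$ with exactly the matrices $A_1,\dots,A_n$. By \eqref{price} and \eqref{holder},
$$S(w)\leq(s+C\eps)t,\qquad D(w_{\leq k})\leq\sum_{i\leq k}T_i+C\eps t,\qquad\frac1t\sum_{k\leq n}|q_k-Z_k|\leq C\eps^{1-1/\alpha_0}.$$
Put $\phi_k'=e^{-C\eps}\phi_k$ and fix $L$ large enough. Outside a negligible event, $R/x$ is then within $3\delta/4$ of a vector
\begin{align}\label{vect}
\frac1t\sum_{k\leq|w|}\phi_k'A_1\cdots A_{k-1}q_k,
\end{align}
where $w$ is a $(2L+1)$-word with $|w|\leq\ell t$ and $S(w)\leq(s+\delta)t$, and the weights are non-increasing with $0\leq\phi_k'\leq\exp(-D(w_{\leq k-1})/t)$.

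\emph{Step 3: compactness.} Take any sequence of vectors of the form \eqref{vect} with $t\to\infty$. Along a subsequence, the paths $\Phi_{w,t}$ converge to a limit path $(V,D,S)$ of total cost at most $s+\delta$. By Helly's theorem, along a further subsequence the weights, viewed as functions of $k/t$, converge a.e.\ to some $\phi$ with $0\leq\phi\leq e^{-D}$. The paths are uniformly Lipschitz, so the vectors converge to $\int\phi\,\dd V$. By Lemma \ref{lemI}(a), this point belongs to $\{I\leq s+\delta\}$.

Therefore, for large $t$, every vector of the form \eqref{vect} is within $\delta/4$ of $\{I\leq s+\delta\}$. So \eqref{upgoal} is negligible.
\end{proof}

\section{Rank-one generators}\label{secSGD}
In this section $d\geq2$, the norm is Euclidean, and the notation of Sections \ref{secH}--\ref{secUp} is not used.

Let $\mathcal X$ be either the sphere $\Sp$, or a convex body with $0$ in its interior. Let $\mu$ be the surface measure or the Lebesgue measure on $\mathcal X$, respectively. Put $a_+=\max_{\mathcal X}|a|$ and fix $\kappa>0$ with $\kappa\Sp\subset\mathcal X$. Let $\nu$ be a probability measure with full support on a compact metric space $\mathcal Z$. We assume that the random pair $(a,\zeta)$ has a density with respect to $\mu\otimes\nu$ that lies between two positive constants. For independent copies $(a_n,\zeta_n)$ consider
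\begin{align}\label{rec}
X_n=X_{n-1}+g\big(\ip{a_n}{X_{n-1}},a_n,\zeta_n\big)\,a_n,
\end{align}
where $g\colon\RR\times\mathcal X\times\mathcal Z\to\RR$ is continuous and satisfies the following conditions.
\begin{itemize}
\item[(G1)] Each $g(\cdot,a,\zeta)$ is non-increasing and $\Lambda$-Lipschitz, where $\Lambda a_+^2<2$.
\item[(G2)] There is $\delta_0>0$ such that $s\,g(s,a,\zeta)\leq C|s|^{-\delta_0}$ for $|s|\geq1$ and all $a,\zeta$.
\item[(G3)] For each $a$, the function $g(\cdot,a,\cdot)$ takes both positive and negative values.
\end{itemize}
For SGD, $-g$ is the step size times the derivative of the loss. Then (G1) says that the loss is convex and that the step size is below the stability threshold. If $g$ is affine in $s$, the stationary solution of \eqref{rec} is a perpetuity with $\|M\|=1$.

Put $G=2sg+g^2|a|^2$, so that $|x+ga|^2-|x|^2=G$ when $s=\ip ax$. For $u\in\Sp$ and $p\in\RR^d$ define
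\begin{align*}
H(u,p)&=\sup\big\{G(s,a,\zeta)-g(s,a,\zeta)\ip pa\colon s\in\RR,\ a\in\mathcal X\cap u^\perp,\ \zeta\in\mathcal Z\big\},\\
\Gamma&=\inf_{\chi\in C^\infty(\Sp)}\ \max_{u\in\Sp}H(u,\nabla\chi(u)).
\end{align*}
The value $H(u,p)$ depends only on the component of $p$ tangent at $u$.

\begin{thm}\label{sgd}
Assume {\rm(G1)--(G3)}. Then $0\leq\Gamma<\infty$, and \eqref{rec} has a stationary law. If $R$ has any stationary law, then $R/r$ satisfies the LDP, as $r\to\infty$, with speed $r^2\log r$ and rate function
$$I(y)=|y|^2/\Gamma.$$
For $\Gamma=0$ this means that $I(0)=0$ and $I=\infty$ elsewhere.
\end{thm}

Informally, at distance $r$ from the origin the chain can gain appreciably only if $a$ is almost orthogonal to its position. Such a step has probability of order $1/r$ and increases $|X|^2$ by a bounded amount, and $\Gamma$ is the best average gain that can be sustained. So about $r^2/\Gamma$ such steps are needed. Turning to a prescribed direction takes only $O(r)$ steps, which explains why $I$ is rotation invariant.

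\begin{example}[Least squares and the Kaczmarz method]\label{exLS}
Let $g=\eta(b(a,\zeta)-s)$, with $b$ continuous and $0<\eta<2/a_+^2$. Maximizing over $s$ gives
$$H(u,p)=\max_{a\in\mathcal X\cap u^\perp,\ \zeta}\frac{\eta\,\big(b(a,\zeta)-\ip pa/2\big)^2}{2-\eta|a|^2}.$$
Suppose that $b=\ip a\theta+\zeta$, where $\mathcal Z\subset[-z_+,z_+]$ contains both endpoints. Then
$$\Gamma=\frac{\eta z_+^2}{2-\eta a_+^2}.$$
For the upper bound take $\chi(u)=2\ip\theta u$. For the lower bound take $|a|=a_+$, $u\perp a$, and the better of $\zeta=\pm z_+$. This contains Example \ref{exLMS}. The randomized Kaczmarz method is the case $\mathcal X=\Sp$, $\eta=1$.
\end{example}

\begin{example}[Logistic regression]
Let $\mathcal Z=\{-1,1\}$ and $g=\eta\zeta/(1+e^{\zeta s})$, with $0<\eta<8/a_+^2$. The map $(s,\zeta)\mapsto(-s,-\zeta)$ preserves $G$ and changes the sign of $g$. Hence $H(u,p)\geq H(u,0)$, and
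$$\Gamma=\max_{s\in\RR}\Big\{\frac{2\eta s}{1+e^s}+\frac{\eta^2a_+^2}{(1+e^s)^2}\Big\}.$$
This constant does not depend on the true regression parameter.
\end{example}

\begin{remark}\label{remInd}
Let $M=\mathrm{Id}-\eta aa^\top$ as in Example \ref{exLS}, but let $Q$ be bounded and independent of $M$, with a point $q\neq0$ in its support. Put $u=q/|q|$. The event that $|\ip{a_k}u|\leq n^{-2}$ and $|Q_k-q|\leq|q|/4$ for all $k\leq n$ has probability at least $(Cn^2)^{-n}$. On this event $M_1\cdots M_ku=u+O(1/n)$ for $k\leq n$, so the first $n$ terms of \eqref{perp} have a sum of norm at least $n|q|/2$. Hence $-\log\P(|R|>r)=O(r\log r)$.
\end{remark}

The proof of Theorem \ref{sgd} uses the following elementary facts, which are proved in Section \ref{secAux}.

\begin{lemma}\label{lemG}
\begin{itemize}
\item[(a)] For every $K$ there are $s_0,\theta>0$ such that $G+K|g|\leq C|s|^{-\delta_0}$ for $|s|\geq s_0$. If also $sg\leq0$, then $G+K|g|\leq-\theta|sg|$.
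\item[(b)] There are $s_1,c_1>0$ such that for each $a$ some $\zeta_\pm(a)$ satisfy $g(-s_1,a,\zeta_+(a))\geq c_1$ and $g(s_1,a,\zeta_-(a))\leq-c_1$.
\item[(c)] The function $H$ is non-negative and satisfies the assumptions of Theorem \ref{wkam}, and $\Gamma\leq c(H)$. The supremum restricted to $|s|\leq s_0$ tends to $H(u,p)$ as $s_0\to\infty$, uniformly in $u$ and in bounded $p$.
\item[(d)] We have $\P(|\ip au|\leq\eps)\leq C\eps$ for $u\in\Sp$. For all $\eps,s_0>0$ there are $\delta_1,c_2,r_0>0$ with the following property. If $|x|\geq r_0$ and $(s',a',\zeta')$ satisfies $|s'|\leq s_0$ and $|\ip{a'}x|\leq\delta_1|x|$, then $(\ip ax,a,\zeta)$ is within $\eps$ of $(s',a',\zeta')$ with probability at least $c_2/|x|$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{sgd}]
By Lemma \ref{lemG}(c), $0\leq\Gamma<\infty$. For one step from $x$ we write $u=x/|x|$, $s=\ip ax$, $x'=x+ga$ and $u'=x'/|x'|$.

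\emph{Step 1: upper bound.} Let $\Gamma'>\Gamma$ and choose a smooth $\chi$ with $\max_uH(u,\nabla\chi(u))<\Gamma'$. The function $\hat\chi(x)=|x|\chi(u)$ is Lipschitz on $\RR^d$. Its gradient is $\nabla\chi(u)+\chi(u)u$ and its Hessian is $O(1/|x|)$. Put $W=|x|^2-\hat\chi+C$, with $C$ such that $W\geq1$, and let $\Delta=W(x')-W(x)$.

We have $\Delta\leq G+K|g|$ for a constant $K$. By Lemma \ref{lemG}(a),
\begin{align}\label{far}
\Delta\leq C|s|^{-\delta_0}\qquad\text{for }|s|\geq s_0,
\end{align}
and we enlarge $s_0$ so that the right-hand side is at most $\Gamma'$. If $|s|\leq s_0$, then $\ip au=O(1/|x|)$ and
$$\Delta=G-g\ip{\nabla\chi(u)}a+O(1/|x|).$$
By compactness and the choice of $\chi$, it follows that $\Delta\leq\Gamma'$ for all $(a,\zeta)$ once $|x|$ is large.

With probability at least some $p_0>0$, not depending on $u$, the pair $(a,\zeta)$ is so close to $(\kappa u,\zeta_-(\kappa u))$ that $s\geq\kappa|x|/2$ and $g(s_1,a,\zeta)\leq-c_1/2$. For large $|x|$ we then have $g\leq-c_1/2$ by monotonicity, and so $\Delta\leq-1$ by Lemma \ref{lemG}(a).

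Fix $\eps\in(0,1/2)$, and put $\lambda=(1-2\eps)/(2\Gamma')$ and $F=\exp(\lambda W\log W)$. As $|x|\to\infty$, the ratio $F(x')/F(x)$ is bounded as follows.
\begin{itemize}
\item On $\{|s|\leq|x|^\eps\}$ it is at most $C|x|^{2\lambda\Gamma'}=C|x|^{1-2\eps}$. This event has probability at most $C|x|^{\eps-1}$ by Lemma \ref{lemG}(d).
\item On $\{|s|>|x|^\eps\}$ it is at most $1+o(1)$, by \eqref{far}.
\item On $\{\Delta\leq-1\}$, which has probability at least $p_0$, it is $o(1)$.
\end{itemize}
Hence $\E F(x')\leq(1-p_0/2)F(x)+C$ for all $x$.

The chain is Feller, so this inequality and the Krylov--Bogolyubov argument give a stationary law. If $X_0=R$ is stationary, then for all $n$ and $N$, by Jensen's inequality,
$$\E\min\{F(R),N\}\leq\E\min\big\{(1-p_0/2)^nF(R)+2C/p_0,\ N\big\}.$$
Letting $n\to\infty$ and then $N\to\infty$ shows that $\E F(R)<\infty$. Markov's inequality gives
$$\log\P(|R|\geq r)\leq-(2\lambda+o(1))\,r^2\log r.$$
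Letting $\eps\to0$ and $\Gamma'\to\Gamma$ proves the upper bound.

\emph{Step 2: a favourable step.} For the lower bound we may assume that $\Gamma>0$. Fix $\eps\in(0,\Gamma/3)$. Let $\chi$ now be the function of Theorem \ref{wkam}, with Lipschitz constant $L$ for the Euclidean distance. For $\delta>0$ consider its inf-convolution
$$\chi_\delta(u)=\min_{v\in\Sp}\Big\{\chi(v)+\frac{|u-v|^2}{2\delta}\Big\}.$$
Given $u$, let $v$ be a minimizer and put $p=(u-v)/\delta$. Comparison with $v=u$ gives $|p|\leq2L$. Theorem \ref{wkam}(ii), with $\varphi=-|u-\cdot|^2/(2\delta)$, gives $H(v,p)\geq c(H)\geq\Gamma$. Using the same $v$ at another point $u'$, we get
\begin{align}\label{semi}
\chi_\delta(u')\leq\chi_\delta(u)+\ip p{u'-u}+\frac{|u'-u|^2}{2\delta}.
\end{align}

By Lemma \ref{lemG}(c) there is $s_0$, not depending on $u$ or $\delta$, and a triple $(s',a',\zeta')$ with $|s'|\leq s_0$ and $a'\perp v$, at which $G-g\ip p{a'}\geq\Gamma-\eps$. By uniform continuity there is $\eps'\in(0,1)$, also independent of $u$ and $\delta$, such that
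$$G-g\ip pa\geq\Gamma-2\eps$$
whenever $(s,a,\zeta)$ is within $\eps'$ of this triple. We call such a step \emph{favourable}. Note that $|\ip{a'}u|\leq2La_+\delta$. Fix $\delta$ so small that Lemma \ref{lemG}(d) applies with $\eps'$ and $s_0$. Then a favourable step has probability at least $c_2/|x|$ for large $|x|$.

In a favourable step $g$ and $G$ are bounded. So $|x'|=|x|+O(1/|x|)$ and $u'=u+ga/|x|+O(|x|^{-2})$. Put $W_\delta(x)=|x|^2-|x|\chi_\delta(u)$. By \eqref{semi}, for large $|x|$,
\begin{align}\label{gain}
W_\delta(x')-W_\delta(x)\geq G-g\ip pa-O(1/|x|)\geq\Gamma-3\eps.
\end{align}

\emph{Step 3: reaching a target.} Let $y\neq0$; the bound at $y=0$ is trivial. Choose $x_0$ such that $W_\delta(x)\geq W_\delta(x_0)$ forces $|x|$ to be large enough for Step 2. Start the chain at $x_0$, and require favourable steps until its norm first exceeds $r|y|$. By \eqref{gain} this takes at most $(|y|^2r^2+Cr)/(\Gamma-3\eps)$ steps. Each has conditional probability at least $1/(Cr)$, and the final norm is $r|y|+O(1)$.

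Next we turn the chain, as long as the angle between $u$ and $y$ exceeds $\eps$. Let $e\perp u$ be the initial direction of a shortest arc from $u$ to $y/|y|$, and put $g'=g(-s_1,\kappa e,\zeta_+(\kappa e))\geq c_1$. By Lemma \ref{lemG}(d), with probability at least $1/(Cr)$ the next step has $|s|\leq s_1+1$ and $|ga-g'\kappa e|\leq c_1\kappa/4$. Such a step reduces the angle by at least $c_1\kappa/(2|x|)$ and changes $|x|$ by $O(1/r)$. So $O(r)$ such steps bring the angle below $\eps$, and they change the norm by $O(1)$ in total.

Thus there is $n_r=|y|^2r^2/(\Gamma-3\eps)+O(r)$ such that, with probability at least $(Cr)^{-n_r}$, the chain comes within $2\eps|y|r$ of $ry$ by time $n_r$.

\emph{Step 4: stationarity.} By (G1), the maps in \eqref{rec} are nonexpansive. Indeed, let two points differ by $z$, and let $\bar s=\ip az$ and $\bar g$ be the corresponding differences of $s$ and $g$. Then
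$$|z+\bar ga|^2-|z|^2=2\bar s\bar g+\bar g^2|a|^2\leq-(2/\Lambda-a_+^2)\,\bar g^2\leq0.$$
Run a stationary chain with the same $(a_n,\zeta_n)$ as in Step 3. With probability at least $1/2$, independently of these variables, it starts within a fixed distance of $x_0$, and then it stays within that distance of the first chain. A union bound over time gives, for large $r$,
$$(n_r+1)\,\P\big(|R/r-y|\leq3\eps|y|\big)\geq\tfrac12(Cr)^{-n_r}.$$
Taking logarithms and letting $\eps\to0$ proves the lower bound.
\end{proof}

\section{Proofs of auxiliary results}\label{secAux}
\begin{proof}[Proof of Lemma \ref{lemJ}]
By (H1) and lower semi-continuity,
$$J(\omega,\tau,q)=\lim_{\eps\to0}\liminf_{t\to\infty}\frac{-\log\P_\omega(|Y-(\tau,q)|\leq\eps)}{b(t)}.$$
Replacing $t$ by $\lambda t$ multiplies $T$ by $\lambda$, $Z$ by $\lambda^{-\sigma}+o(1)$, and $b(t)$ by $\lambda^\rho+o(1)$. This gives the first relation in \eqref{homJ}.

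By (H2), $J\geq c$ if $\tau<1$, and $J\geq c|q|^{\alpha_0}$ if $|q|>1/c$. The other two relations follow.

Finally, (H2) gives a constant $s$ with $\P_\omega(T\leq1,|Z|\leq s)\geq e^{-b(t)/c}/2$ for large $t$. Apply the second bound in (H1) to $U=\{\tau\leq1,|q|\leq s\}$ and let $\eps\to0$. We get $J(\omega,U)\leq1/c$, and this infimum is attained.
\end{proof}

\begin{proof}[Proof of Lemma \ref{resc}]
We may assume that $\ell>0$. Let $w_j$ and $t_j$ define the given path $\Phi$.

Replace the $k$th letter $(\omega,\tau,q)$ of $w_j$ by $(\omega,\tau/\lambda_k,\lambda_k^\sigma q)$, where $\lambda_k=\lambda(\min\{k/t_j,\ell\})$. The matrices do not change. By \eqref{homJ}, the new words are $L'$-words for some $L'$, and their paths converge to
$$\Big(\int_0^s\lambda^\sigma\dd V,\ \int_0^s\lambda^{-1}\dd D,\ \int_0^s\lambda^\rho\dd S\Big).$$
It is therefore enough to prove the lemma for $\lambda=1$.

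Put $\tilde\ell=\psi(\ell)$ and fix an integer $N$. The constants $C$ below do not depend on $N$. Define $0=s_0<\dots<s_N=\ell$ by $\psi(s_i)=i\tilde\ell/N$. The set of all finite products of matrices $A(\omega)$, including the empty product, is bounded. So there is a finite family $\mathcal F_N$ of words of default letters whose matrix products are $N^{-2}$-dense in this set.

Let $t$ be large and $m=\lfloor t\tilde\ell/N\rfloor$. Cut $w_j$ into consecutive blocks of $m$ letters. The \emph{increment} of the block occupying positions $k+1,\dots,k+m$ is
$$\Phi\big((w_j)_{\leq k+m}\big)-\Phi\big((w_j)_{\leq k}\big).$$
It has norm at most $Cm$, and its first component includes the product of all the preceding matrices.

Independently for $i=1,\dots,N$, choose a block $B_i$ uniformly among those contained in $(s_{i-1}t_j,s_it_j]$. Let $\Delta_i$ be its increment. Since increments of consecutive blocks telescope, for fixed $N$ and $t$ we have
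$$\frac{\E\Delta_i}m\longrightarrow\frac{\Phi(s_i)-\Phi(s_{i-1})}{s_i-s_{i-1}}\qquad\text{as }j\to\infty.$$
Fix $j$, depending on $N$ and $t$, for which all these errors are at most $1/N$. By Kolmogorov's inequality, some choice of the blocks satisfies
$$\max_{k\leq N}\Big|\sum_{i\leq k}(\Delta_i-\E\Delta_i)\Big|\leq Cm\sqrt N.$$
Now $m/t$ tends to $\tilde\ell/N=\int_{s_{i-1}}^{s_i}p$ as $t\to\infty$. Let $\varpi_N$ be the largest oscillation of $p$ on the intervals $[s_{i-1},s_i]$. Then, for large $t$,
\begin{align}\label{sample}
\max_{k\leq N}\Big|\frac1t\sum_{i\leq k}\Delta_i-\int_0^{s_k}p\,\dd\Phi\Big|\leq C(N^{-1/2}+\varpi_N).
\end{align}

Choose $F_i\in\mathcal F_N$ whose matrix product is within $N^{-2}$ of the product of the matrices of $w_j$ lying between $B_{i-1}$ and $B_i$. For $i=1$, use the matrices before $B_1$. Put
$$w=F_1B_1F_2B_2\cdots F_NB_N.$$
All the matrices are contractions. Hence the product of the matrices preceding $B_i$ in $w$ is within $1/N$ of the corresponding product in $w_j$. So the increment of $B_i$ in $w$ differs from $\Delta_i$ by at most $Cm/N$, and these errors add up to at most $Ct/N$. The words $F_i$ have a total length that is bounded in $t$.

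By \eqref{sample}, for large $t$ the path $\Phi_{w,t}$ is therefore within $C(N^{-1/2}+\varpi_N)$ of $\tilde\Phi$ at the points $k\tilde\ell/N$. Both paths are $C$-Lipschitz, so the same holds on all of $[0,\tilde\ell]$. Also $|w|/t\to\tilde\ell$, and $w$ is an $L$-word with $L$ independent of $N$ and $t$. It remains to let $N$ tend to infinity with $t$ slowly enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corInd}]
Put $\rho=r-1$. We have $\P(T\leq\tau)=e^{-b(t/\tau)}$. So $T$ satisfies the weak LDP on $[0,\infty)$ with speed $b(t)$ and rate $\tau^{-\rho}$. For $r=1$ this rate equals $1$ everywhere, and the lower bound on intervals follows from the regular variation of $e^{-b}$. By Jensen's inequality, if $\ell t$ letters have total damping $Dt$, then $\sum_k\tau_k^{-\rho}\geq t\ell^rD^{-\rho}$, with equality when $\tau_k$ is constant.

(i) Take $a=1$. For $\omega=(A,q')$, let $J(\omega,\tau,q)=\tau^{-\rho}$ if $q=q'$, and $J=\infty$ otherwise. A finite covering of the range of $\tau$ makes the estimates for $T$ uniform, which gives (H1). Condition (H2) is clear.

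Let $K$ be the set of limits of sequences $y_j\in K_{n_j}$, $n_j\to\infty$. Taking all $\tau_k=1$, we see that $K$ consists of the points $V(1)$ of limit paths on $[0,1]$. Apply Lemma \ref{resc} with $p=\lambda=1$, and add or delete $o(n)$ final letters. This shows that each point of $K$ is a limit of points $y_n\in K_n$ along all $n$. The sets $K_n$ are uniformly bounded, so they converge to $K$, and $K$ is compact.

The points $V(\ell)$ of limit paths on $[0,\ell]$ form the set $\ell K$, whatever the damping. Hence $h(y)=\inf\{\ell^r\colon y\in\ell K\}$; this function is lower semi-continuous, so taking the closure in $\mathcal C$ does not change it. Its infimum on $\{\ip zy\geq1\}$ is $N(z)^{-r}$.

(ii) Here $\sigma=\rho/\alpha$ and $J=\tau^{-\rho}+|q|_2^\alpha$. Condition (H1) holds by independence. Condition (H2) holds for any $\alpha_0\in(1,\alpha)$, by Potter's bounds \cite[Theorem 1.5.6]{BGT89}.

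Put $z_k=(A_1\cdots A_{k-1})^\top z$, so that $\ip z{V(w)}=\sum_k\ip{z_k}{q_k}$. By the inequalities of H\"older and Jensen, a limit path on $[0,\ell]$ with $\ip z{V(\ell)}\geq0$ satisfies
$$S(\ell)\geq\ell^rD(\ell)^{-\rho}+\ip z{V(\ell)}^\alpha\ell^{1-\alpha}N(z)^{-\alpha}.$$
To attain equality, take matrices realizing the upper limit in the definition of $N(z)$, constant $\tau_k$, and $q_k$ proportional to $|z_k|_2^{\alpha'-2}z_k$. These vectors are bounded. So the infimum of $h$ on $\{\ip zy\geq1\}$ equals $\inf_\ell\{\ell^r+\ell^{1-\alpha}N(z)^{-\alpha}\}$, and Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemG}]
(a) By (G1), $|g|\leq\Lambda|s|+C$. If $sg\leq0$, then
$$G+K|g|\leq-|g|\big((2-\Lambda a_+^2)|s|-C-K\big).$$
If $sg>0$ and $|s|\geq1$, then $|g|\leq C|s|^{-1-\delta_0}$ by (G2). Both claims follow.

(b) This follows from (G3), from the monotonicity and continuity of $g$, and from the compactness of $\mathcal X$.

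(c) Let $H_{s_0}$ be the supremum restricted to $|s|\leq s_0$, and let $p$ range over a bounded set. For fixed $(a,\zeta)$, either $g$ has a zero in $[-s_0,s_0]$, or $sg>0$ at one of the endpoints. At such an endpoint $G\geq0$ and $|g|\leq Cs_0^{-1-\delta_0}$. Hence $H_{s_0}\geq-Cs_0^{-\delta_0}$. Together with (a), this gives $H\geq0$ and $H-H_{s_0}\leq Cs_0^{-\delta_0}$.

The set $\mathcal X\cap u^\perp$ depends continuously on $u$ in the Hausdorff metric. So $H_{s_0}$ is continuous, and therefore so is $H$. As a supremum of affine functions, $H$ is convex in $p$. For $0\neq p\perp u$, the choice $a=-\kappa p/|p|$, $s=-s_1$, $\zeta=\zeta_+(a)$ gives $H(u,p)\geq c_1\kappa|p|-C$.

Let $\chi$ be as in Theorem \ref{wkam}. Average the functions $u\mapsto\chi(Ou)$ over $O\in SO(d)$ against a smooth probability density concentrated near the identity. The result $\tilde\chi$ is smooth. By Theorem \ref{wkam}(i), Jensen's inequality and the uniform continuity of $H$ on compact sets, $\max_uH(u,\nabla\tilde\chi(u))\leq c(H)+o(1)$ as the support of the density shrinks. Thus $\Gamma\leq c(H)$.

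(d) The first bound holds for $\mu$ in both cases, and the density of $(a,\zeta)$ is bounded.

For the second bound, let $\mathcal X$ be a convex body. It contains the ball with centre $(1-\vartheta)a'$ and radius $\vartheta\kappa$. This ball lies close to $a'$ if $\vartheta$ is small, depending only on $\eps$. If $\delta_1\leq\vartheta\kappa/2$, its centre is within half a radius of $x^\perp$. The slab $\{a\colon|\ip ax-s'|\leq\eps/3\}$ has width of order $1/|x|$ and lies at distance $O(1/|x|)$ from $x^\perp$. So it meets the ball in a set of volume at least $1/(C|x|)$.

For the sphere, the same argument applies to a small cap around $a'$. Finally, balls of a fixed radius in $\mathcal Z$ have $\nu$-measure bounded below, and the density of $(a,\zeta)$ is bounded below.
\end{proof}

\end{document}
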